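\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\Triv}{\mathrm{Triv}}
\newcommand{\ct}{\mathrm{ct}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rad}{Rad}

\begin{document}

\title[Alcoves and BGG resolutions]{Alcoves and Bernstein-Gelfand-Gelfand resolutions for Cherednik algebra modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Griffeth-Norton criterion for all simple modules in the principal block of a cyclotomic Cherednik algebra to have BGG resolutions. The criterion needs a correction in one degenerate case, which we supply. The dimension formulas conjectured by Oblomkov and Yun follow from the same argument.
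\end{abstract}

\maketitle

\section{Introduction}

The character of a simple module in category $\OO$ is seldom given by a closed formula. When it is, the reason is often a \emph{BGG resolution}, an exact complex of finite direct sums of standard modules resolving the module. Prompted by a conjecture of Oblomkov and Yun \cite{ObYu} on the dimensions of certain Cherednik algebra modules, Griffeth and Norton \cite{GN} studied the blocks in which every simple module has such a resolution. They begin with a general criterion.

\begin{theorem}[\cite{GN}, Theorem 1.1]\label{general}
In a highest weight category with finitely many simple objects, the following are equivalent:
\begin{itemize}
\item[(a)] each simple object has a BGG resolution;
\item[(b)] each $\Rad\Delta(\lambda)$ is a quotient of a direct sum of standard objects;
\item[(c)] $\dim\Hom(\Delta(\mu),\Delta(\lambda))=[\Delta(\lambda):L(\mu)]$ for all $\lambda$ and $\mu$.
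\end{itemize}
\end{theorem}

Their main theorem decides when these conditions hold for the principal block, the one containing $L(\Triv)$, of the Cherednik algebra of $G(r,1,n)$. The algebra has parameters $c_0,d_0,\dots,d_{r-1}$, and $c_0$ is assumed to be positive with denominator $n$. Take a row of $n$ boxes, with contents $0,\dots,n-1$. For integers $0\le i<r$ and $k$, give the box of content $m$ the \emph{label} $(i,k)$ if
$$(d_i-i)/r=d_0/r+mc_0+k.$$
The first box always has the label $(0,0)$. Compare labels by the value of $rk+i$. Let $(i_1,k_1),\dots,(i_s,k_s)$ be the labels read from left to right, those sharing a box being read in decreasing order.

\begin{theorem}\label{main}
Let $c_0=\ell/n$, where $\ell$ is a positive integer coprime to $n$. All simple modules in the principal block have BGG resolutions if and only if either all labels lie in the first box, or
\begin{equation}\label{chain}
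(i_1,k_1)>(i_2,k_2)>\cdots>(i_s,k_s)>(i_1,k_1-\ell).
\end{equation}
\end{theorem}

This is Theorem 1.2 of \cite{GN} with one correction. (We refer throughout to the arXiv version.) There the first alternative is absent, and without it the statement is false: \ref{exception} gives a counterexample in type $B_2$. For all other parameters the two statements agree.

The proof in \cite{GN} rests on three theorems of \cite{Gri}: the triangularity of the Dunkl-Opdam operators, a criterion for their diagonalizability, and the classification of the submodules of diagonalizable standard modules. It also uses the classification of blocks \cite{LyMa}, an indexation of the principal block by pairs of tableaux, and a comparison of the lowest degree pieces of submodules and of their intersections.

We use none of these. Apart from the foundations of category $\OO$, we need only Young's basis and the commutation relations listed in Section \ref{algebra}. We index weights by alcoves in an $n$-dimensional space of functions, so that a standard module becomes a cone $K_\lambda$ and its simple quotient becomes the chamber $C_\lambda$ at the tip of the cone. Under the condition of Theorem \ref{main}, one chain of inequalities shows that $K_\lambda\cap K_\mu$ spans a submodule of $\Delta(\lambda)$ whenever $C_\mu\subseteq K_\lambda$. This produces all the singular vectors required. When the condition fails, two standard modules of rank one violate (c). Counting the alcoves in one chamber gives the formulas of Oblomkov and Yun (Corollary \ref{dimensions}), first proved in \cite{GN}.

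The tools have a long history. The commuting operators are due to Dunkl and Opdam \cite{DuOp}, and the construction of their eigenvectors by intertwiners goes back to Cherednik \cite{Che} and Knop and Sahi \cite{KnSa}. The closest earlier work is \cite{Gri}: Theorem \ref{cone} and Corollary \ref{structure} are geometric forms, for this block, of its Theorems 5.1 and 7.5, and we prove them from scratch. Weight spaces are also the basis of Webster's approach to category $\OO$ \cite{Web}, and of the treatment of the case $r=1$ by Gorsky, Simental and Vazirani \cite{GSV}. The picture of simple modules as chambers and standard modules as cones is borrowed from the hypertoric setting \cite{MVdB}, \cite{BLPW}, though no result from that setting is used.

\section{BGG resolutions}

\subsection{Conventions} A highest weight category \cite{CPS} over a field $F$, with finite poset, has finite length and enough projectives. There are surjections $P(\lambda)\to\Delta(\lambda)\to L(\lambda)$, with $P(\lambda)$ the projective cover of $L(\lambda)$, and every composition factor $L(\mu)$ of $\Rad\Delta(\lambda)$ has $\mu<\lambda$. As in \cite{GN}, we have $\End L(\lambda)=F$.

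\subsection{Tight objects} Call $M$ \emph{tight} if every map $P(\mu)\to M$ factors through $\Delta(\mu)$, for every $\mu$. Since $\dim\Hom(P(\mu),M)=[M:L(\mu)]$, condition (c) says that the standard objects are tight. Tightness passes to subobjects and finite direct sums, and by projectivity to quotients. A tight object is a quotient of a projective, hence of a finite sum of standard objects.

\begin{proof}[Proof of Theorem \ref{general}]
Assume (c). Each simple object is tight. Any tight object is a quotient of a sum of standard objects, and the kernel is again tight. Iterating gives (a).

Assume (a), and let $\Delta_1\to\Delta_0\to L(\lambda)\to0$ be the start of a resolution. A nonzero map from a standard object to $L(\lambda)$ is a multiple of $\Delta(\lambda)\to L(\lambda)$. So $\Delta_0\to L(\lambda)$ lifts to a map $\Delta_0\to\Delta(\lambda)$, which is onto because $\Delta(\lambda)$ has simple head. The composite $\Delta_1\to\Delta(\lambda)$ then has image $\Rad\Delta(\lambda)$, giving (b).

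Assume (b). We prove that $\Delta(\lambda)$ is tight by induction on $\lambda$. Only those $\Delta(\mu)$ with $\mu<\lambda$ can map nontrivially to $\Rad\Delta(\lambda)$, so the radical is tight. A map $P(\mu)\to\Delta(\lambda)$ lands in the radical if $\mu\ne\lambda$, and is a multiple of the given surjection if $\mu=\lambda$. This gives (c).
\end{proof}

\section{The Cherednik algebra}\label{algebra}

\subsection{Definitions} We use the conventions of \cite{Gri} and \cite{GN}. Let $\zeta=e^{2\pi\sqrt{-1}/r}$. The group $W=G(r,1,n)$ is generated by the transpositions $s_{ij}$ and the diagonal matrices $\zeta_i$ having $\zeta$ in position $i$ and $1$ elsewhere. Put
$$s_i=s_{i,i+1},\qquad e_{ij}=\frac1r\sum_{l=0}^{r-1}\zeta^{-lj}\zeta_i^l,\qquad \theta_{ij}=\sum_{l=0}^{r-1}\zeta_i^ls_{ij}\zeta_i^{-l},\qquad \pi_i=\sum_{l=0}^{r-1}\zeta_i^l\zeta_{i+1}^{-l}.$$
Let $y_1,\dots,y_n$ be the standard basis of $\CC^n$ and $x_1,\dots,x_n$ the dual basis. Read the subscript of $d_j$ modulo $r$. The algebra $H$ is generated by $\CC[x]\rtimes W$ and $\CC[y]\rtimes W$, which share $W$, subject to
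$$[y_i,x_j]=c_0\sum_{l=0}^{r-1}\zeta^{-l}\zeta_i^ls_{ij}\zeta_i^{-l}\quad(i\ne j),\qquad
[y_i,x_i]=1-\sum_{j=0}^{r-1}(d_j-d_{j-1})e_{ij}-c_0\sum_{j\ne i}\theta_{ij}.$$

\subsection{Category $\OO$} The irreducible $W$-modules $S^\lambda$ are indexed by the $r$-partitions $\lambda=(\lambda^0,\dots,\lambda^{r-1})$ of $n$. The standard module $\Delta(\lambda)$ is induced from $S^\lambda$, with the $y_i$ acting by zero. It equals $\CC[x]\otimes S^\lambda$ as a $\CC[x]\rtimes W$-module, and the $y_i$ lower its degree by one. These are the standard objects of the highest weight category $\OO$ \cite{GGOR}. A vector killed by all $y_i$ is \emph{singular}. The submodule it generates is a quotient of a sum of standard modules.

\subsection{The Dunkl-Opdam subalgebra} Put
$$u_i=-x_iy_i+\sum_{j=0}^{r-1}d_je_{ij}+c_0\sum_{j>i}\theta_{ij},\qquad \Phi=x_ns_{n-1}\cdots s_1,\qquad \Psi=y_1s_1\cdots s_{n-1}.$$
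The $u_i$ and $\zeta_i$ generate a commutative algebra $\ttt$ \cite{DuOp}, and $H$ is generated by $\ttt$, the $s_i$, $\Phi$ and $\Psi$. With $u_{n+1}=u_1-1$ and $\zeta_{n+1}=\zeta^{-1}\zeta_1$, we have
\begin{gather}
u_is_i=s_iu_{i+1}+c_0\pi_i,\quad u_{i+1}s_i=s_iu_i-c_0\pi_i,\quad u_js_i=s_iu_j\quad(j\ne i,i+1),\label{R1}\\
u_i\Phi=\Phi u_{i+1},\quad \zeta_i\Phi=\Phi\zeta_{i+1},\quad \Psi u_i=u_{i+1}\Psi,\quad \Psi\zeta_i=\zeta_{i+1}\Psi,\label{R2}\\
\Psi\Phi=\sum_jd_{j-1}e_{1j}-u_1+1,\qquad \Phi\Psi=\sum_jd_je_{nj}-u_n.\label{R3}
\end{gather}
These identities are direct consequences of the defining relations; see \cite[\S4]{Gri}, where $z_i=1-u_i+\sum_jd_{j-1}e_{ij}$ is used in place of $u_i$, or \cite[\S2]{Web}. The \emph{weight} of a $\ttt$-eigenvector is the list of the $n$ pairs of eigenvalues of $(u_i,\zeta_i)$.

For a box $b$ of $\lambda^j$, write $\beta(b)=j$ and let $\ct(b)$ be its column minus its row. Young's basis of $S^\lambda$ is indexed by the standard tableaux $T$ on $\lambda$. If $b$ is the box of $T$ containing $i$, then $\sum_{j<i}\theta_{ij}$ and $\zeta_i$ act on the corresponding vector by $r\,\ct(b)$ and $\zeta^{\beta(b)}$ \cite[Theorem 3.1]{Gri}. Apply the longest element of $S_n$ to this basis. We obtain a basis $v_T$ of $S^\lambda\subseteq\Delta(\lambda)$ on which $(u_i,\zeta_i)$ acts by
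\begin{equation}\label{young}
\bigl(d_{\beta(b)}+rc_0\,\ct(b),\ \zeta^{\beta(b)}\bigr),\qquad b\text{ the box of $T$ containing }n+1-i.
\end{equation}

\section{Alcove techniques for the principal block}

Throughout, $c_0=\ell/n$ with $\ell>0$ coprime to $n$.

\subsection{Marked points} A \emph{translate} of a point $(m,t)\in\ZZ^2$ is obtained by adding a multiple of $(n,-r\ell)$. We call $m$ the column and $t$ the height of the point. Put
$$\chi(m,t)=(d_0+rc_0m+t,\ \zeta^t).$$
Two points have the same $\chi$ exactly when they are translates: equality forces $r\mid t-t'$, then $c_0(m-m')\in\ZZ$, and so $n\mid m-m'$.

Call $(m,t)$ \emph{marked} if $d_t=d_0+rc_0m+t$. The marked points are the translates of the points $(m,rk+i)$, where $(i,k)$ is a label in the box of content $m$. Marked points whose heights agree modulo $r$ have the same $\chi$, so they are translates. In particular, distinct marked points have distinct heights.

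\subsection{Alcoves and walls} Let $E$ be the $n$-dimensional affine space of functions $f:\ZZ\to\RR$ with $f(m+n)=f(m)-r\ell$. The hyperplanes $f(m)=t$ and $f(m)-f(m')=t$, for $t\in\ZZ$ and $m\not\equiv m'$ modulo $n$, cut $E$ into open simplices called \emph{alcoves}. Sorting the values of $f$ by their fractional parts shows that an alcove $A$ is given by
\begin{equation}\label{alcove}
-1<f(m_1)-t_1<f(m_2)-t_2<\cdots<f(m_n)-t_n<0.
\end{equation}
Here the points $P_i=(m_i,t_i)$ have distinct columns modulo $n$, and each is unique up to translation. We identify $A$ with the weight $(\chi(P_1),\dots,\chi(P_n))$, which determines it.

The \emph{walls} are the finitely many hyperplanes $f(m)=f(m+1)$, and $f(m)=t$ for $(m,t)$ marked. (For $n=1$ there are none of the first kind.) The components of their complement are the \emph{chambers}.

An alcove $A$ has $n+1$ neighbors $B$, one for each inequality in \eqref{alcove}. To each we attach an element $\tau_{BA}$ of $H$:
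$$\begin{array}{l|l|l}
\text{common facet}&\text{points of }B&\tau_{BA}\\ \hline
f(m_1)=t_1-1&P_2,\dots,P_n,(m_1,t_1-1)&\Phi\\
f(m_i)-t_i=f(m_{i+1})-t_{i+1}&P_i\text{ and }P_{i+1}\text{ exchanged}&s_i+\gamma\\
f(m_n)=t_n&(m_n,t_n+1),P_1,\dots,P_{n-1}&\Psi
\end{array}$$
Here $\gamma=0$ unless $t_i\equiv t_{i+1}$ modulo $r$, in which case
$$\gamma=\frac{rc_0}{rc_0(m_{i+1}-m_i)+t_{i+1}-t_i}.$$
The denominator is nonzero because $\chi(P_i)\ne\chi(P_{i+1})$.

\begin{lemma}\label{crossing}
If $v$ has weight $A$, then $\tau_{BA}v$ is zero or has weight $B$. Moreover $\tau_{AB}\tau_{BA}v=\kappa v$ for a scalar $\kappa$ that vanishes exactly when the common facet lies in a wall.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{R1} and \eqref{R2}, since $\pi_iv$ is $rv$ if $t_i\equiv t_{i+1}$ modulo $r$ and is $0$ otherwise. By \eqref{R3}, in the first and third rows of the table $\kappa=d_t-(d_0+rc_0m+t)$, where $f(m)=t$ is the facet. This vanishes exactly when $(m,t)$ is marked. In the second row $\kappa=(s_i-\gamma)(s_i+\gamma)=1-\gamma^2$. Now $\gamma=\pm1$ means that $\chi(P_{i+1})=\chi(m_i\pm1,t_i)$, that is, that the facet lies in $f(m_i)=f(m_i\pm1)$.
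\end{proof}

Since $\ttt$, the $s_i$, $\Phi$ and $\Psi$ generate $H$, a span of vectors with alcove weights is a submodule as soon as it is stable under the corresponding $\tau_{BA}$.

\subsection{Indexation of the irreducibles}\label{index} The algebra $\ttt$ preserves degrees in standard modules, so it acts locally finitely on the simple modules, and hence on every $M\in\OO$. By \eqref{R2}, $\Phi$ and $\Psi$ shift generalized weight spaces. By \eqref{R1}, $s_i$ maps the generalized weight space for $\omega$ into the sum of those for $\omega$ and $s_i\omega$. These operations on weights preserve both the set of alcoves and its complement. Hence $M$ is the direct sum of a submodule with only alcove weights and a submodule with none. The set
$$\Lambda=\{\lambda\mid\text{the weights of $L(\lambda)$ are alcoves}\}$$
therefore indexes a union of blocks, and $\lambda\in\Lambda$ exactly when the weights \eqref{young} are alcoves.

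The pair in \eqref{young} equals $\chi(m,t)$ exactly when $t\equiv\beta(b)$ modulo $r$ and $(m-\ct(b),t)$ is marked. So $\lambda\in\Lambda$ means the following. For each nonempty component $\lambda^j$ there is a marked point $(a,t)$ with $t\equiv j$ modulo $r$, and placing each box $b\in\lambda^j$ at $(a+\ct(b),t)$ puts the $n$ boxes of $\lambda$ in distinct columns modulo $n$.

In that case the contents in each component are distinct, so the components are hooks. The $n$ points and their translates form the graph of a function $p_\lambda\in E$. This graph consists of horizontal \emph{steps} of distinct heights, each a hook laid flat. Each step contains exactly one marked point, its \emph{corner}, with the leg of the hook to the left and the arm to the right. Thus $p_\lambda$ determines $\lambda$. Every marked point $(a,t)$ is the corner of a \emph{one-row} element of $\Lambda$, with a step running from $a$ to $a+n-1$. For $(0,0)$ this element is $\Triv$, so $\Lambda$ contains the principal block.

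Let $K_\lambda\subseteq E$ be the open cone with apex $p_\lambda$ defined by the following inequalities, for each step and its corner $(a,t)$:
\begin{itemize}
\item[(K1)] $f(a)<t$;
\item[(K2)] $f(m)>f(m+1)$, if $m$ and $m+1$ are columns of the step and $a\le m$;
\item[(K3)] $f(m)<f(m+1)$, if $m$ and $m+1$ are columns of the step and $m<a$.
\end{itemize}
The difference $p_\lambda-f$ is $n$-periodic, so it is a function on the boxes of $\lambda$. The inequalities say that it is positive and increases along rows and down columns. In particular $f<p_\lambda$ on $K_\lambda$.

The walls through $p_\lambda$ are exactly those appearing in (K1)--(K3). So $K_\lambda$ is cut into chambers by the remaining walls, and its points near $p_\lambda$ lie in a single chamber $C_\lambda$. The pointwise supremum of $C_\lambda$ is $p_\lambda$, so $C_\lambda$ determines $\lambda$.

\subsection{The structure of standard modules} Fix $\lambda\in\Lambda$ and put $p=p_\lambda$. A crossing from an alcove $A\subseteq K_\lambda$ to a neighbor $B$ is \emph{outward} if $p$ lies strictly on the side of $A$ of the hyperplane between them.

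\begin{theorem}\label{cone}
The module $\Delta(\lambda)$ has a basis $v_A$ indexed by the alcoves $A\subseteq K_\lambda$. The vector $v_A$ has weight $A$ and degree $\sum_{m=1}^n\lfloor p(m)-f(m)\rfloor$, for any $f\in A$. If the crossing from $A$ to $B$ is outward, then $\tau_{BA}v_A\ne0$.
\end{theorem}
\begin{proof}
For $A\subseteq K_\lambda$ put $\alpha_i=p(m_i)-t_i\ge0$. In terms of $g=p-f$, the inequalities \eqref{alcove} read
\begin{equation}\label{alpha}
1>g(m_1)-\alpha_1>\cdots>g(m_n)-\alpha_n>0.
\end{equation}
So $\alpha\in\ZZ_{\ge0}^n$ fixes the relative order of the $g(m_i)$, and the alcove is determined by $\alpha$ together with the numbering of the boxes by increasing $g$. It lies in $K_\lambda$ exactly when this numbering is a standard tableau. Hence each $\alpha$ occurs for exactly $\dim S^\lambda$ alcoves in $K_\lambda$. (This is the usual decomposition of $P$-partitions by linear extensions \cite{Sta}.) The alcoves with $\alpha=0$ are the weights \eqref{young}.

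Setting $g=0$ in \eqref{alpha} shows which crossings are outward. They are $\Phi$, which replaces $\alpha$ by $(\alpha_2,\dots,\alpha_n,\alpha_1+1)$, and $s_i+\gamma$ when $\alpha_i<\alpha_{i+1}$, which exchanges these two entries. Consider
$$\eta(\alpha)=\sum_{i<j}\left|\alpha_i-\alpha_j+\tfrac12\right|.$$
The first operation preserves $\eta$ on all of $\ZZ_{\ge0}^n$. Exchanging adjacent entries raises $\eta$ by at most $1$, and by exactly $1$ when $\alpha_i<\alpha_{i+1}$.

Call $v\in\Delta(\lambda)$ \emph{good for $A$} if it is homogeneous of weight $A$, has a nonzero component in $x^\alpha\otimes S^\lambda$, and involves no monomial with larger $\eta$. If $v$ is good for $A$ and the crossing to $B$ is outward, then $\tau_{BA}v$ is good for $B$. For $\Phi$ this holds because $\Phi$ is injective and acts on exponents by the first operation. For $s_i+\gamma$ it holds because $x^{s_i\alpha}$ occurs in $s_iv$ and not in $v$, while neither vector involves a monomial with $\eta>\eta(\alpha)+1$.

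The segment from $p$ to a generic point of $A$ starts in an alcove with $\alpha=0$, for which some $v_T$ is good, and then makes only outward crossings. So every $A\subseteq K_\lambda$ has a good vector $v_A$. These vectors have distinct weights, so they are independent. By the count above, there are as many in each degree as the dimension of $\Delta(\lambda)$ in that degree, so they form a basis. Finally, good vectors are nonzero, which gives the last claim.
\end{proof}

\begin{corollary}\label{structure}
Let $\lambda\in\Lambda$.
\begin{itemize}
\item[(a)] Every submodule of $\Delta(\lambda)$ is spanned by some of the $v_A$. If $A$ and $B$ lie in the same chamber, then $v_A$ and $v_B$ generate the same submodule.
\item[(b)] If a wall misses $p_\lambda$, then the $v_A$ with $A$ on its far side from $p_\lambda$ span a submodule.
\item[(c)] The $v_A$ with $A\subseteq C_\lambda$ give a basis of $L(\lambda)$.
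\item[(d)] Every chamber in $K_\lambda$ is $C_\mu$ for some $\mu\in\Lambda$, and $L(\mu)$ is a composition factor of $\Delta(\lambda)$ exactly when $C_\mu\subseteq K_\lambda$.
\end{itemize}
\end{corollary}
\begin{proof}
(a) The $v_A$ have distinct weights. Two alcoves in a chamber are joined by a generic segment that meets no wall, and Lemma \ref{crossing} applies at each crossing.

(b) Let $A$ be on the far side and let $B$ be a neighbor. If $B\not\subseteq K_\lambda$, then $B$ is not a weight and $\tau_{BA}v_A=0$. If $B\subseteq K_\lambda$ is on the near side, then $v_A$ is a multiple of $\tau_{AB}v_B$ by Theorem \ref{cone}, so $\tau_{BA}v_A=0$ by Lemma \ref{crossing}. The span is therefore stable under all crossings.

(c) The quotient by the sum of the submodules in (b) has this basis, and is simple by (a).

(d) The weights of the composition factors partition the weights of $\Delta(\lambda)$. Now use (c).
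\end{proof}

\subsection{Tight multiplicities} We restate the condition of Theorem \ref{main} as follows:
\begin{equation}\tag{M}\label{M}
\text{if $(a,t)$ and $(a',t')$ are marked, $a<a'$ and $n\nmid a'-a$, then $t>t'$.}
\end{equation}
Indeed, \eqref{chain} says that the heights decrease when all the marked points are read column by column from left to right, and downward in each column. This implies \eqref{M}. If at least two boxes have labels, then consecutive columns containing marked points are incongruent modulo $n$, so \eqref{M} implies \eqref{chain}. If all labels lie in the first box, then \eqref{M} is vacuous.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Sufficiency.} Assume \eqref{M}. Let $\lambda,\mu\in\Lambda$ with $C_\mu\subseteq K_\lambda$, and put $p=p_\lambda$ and $q=p_\mu$. Then $q$ lies in the closure of $K_\lambda$, and so $q\le p$. We claim that $p$ satisfies none of the inequalities defining $K_\mu$.

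For (K1), we have $p(a)\ge q(a)=t$.

For (K3), suppose $p(m)<p(m+1)$. The steps of $p$ over $m$ and $m+1$ have corners $(a,t)$ and $(a',t')$ with $a<a'$ and $p(a)=t<t'=p(a')$. Since $p(a+n)<p(a)$, this inequality rules out $n\mid a'-a$. So it contradicts \eqref{M}.

For (K2), suppose $p(m)>p(m+1)$, where $m$ and $m+1$ are columns of a step of $q$ whose corner $(a,t)$ has $a\le m$. A step of $p$ begins at $m+1$. Let $(a',t')$ be its corner, so that $a<m+1\le a'$. Now $q$ weakly satisfies (K3) and (K1) for $K_\lambda$, which gives
$$t=q(a)=q(m+1)\le q(a')\le t'.$$
Again $q(a)\le q(a')$ rules out $n\mid a'-a$, and $t\le t'$ contradicts \eqref{M}. This proves the claim.

Consider an inequality defining $K_\mu$. If its wall contains $p$, then the wall misses $K_\lambda$, so the inequality, being true on $C_\mu$, holds on all of $K_\lambda$. Otherwise, by the claim, it describes the far side of the wall from $p$. By Corollary \ref{structure}(b), the $v_A$ with $A\subseteq K_\lambda\cap K_\mu$ therefore span a submodule of $\Delta(\lambda)$.

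Since $f<q$ on $K_\mu$, this submodule lives in degrees at least $\sum_{m=1}^n(p(m)-q(m))$. Equality holds for $v_B$, where $B\subseteq C_\mu$ is an alcove with $q$ in its closure. So $v_B$ is singular. By Corollary \ref{structure}(a) and (d), every $v_A$ generates the same submodule as one such singular vector, and every submodule of $\Delta(\lambda)$ is generated by singular vectors. Thus condition (b) of Theorem \ref{general} holds.

\emph{Necessity.} The cone of the one-row element with corner $(a,t)$ is
$$\{f\in E\mid t>f(a)>f(a+1)>\cdots>f(a+n-1)\}.$$
For large $R$, all these cones contain the function $f(m)=-rc_0m-R$. So they share a chamber, and by Corollary \ref{structure}(d) every one-row element is in the principal block.

Suppose \eqref{M} fails for $(a,t)$ and $(a',t')$, so that $t<t'$. Translating $(a',t')$ to the left raises it, so we may assume $a<a'<a+n$. Let $\mu$ and $\lambda$ be the one-row elements with corners $(a,t)$ and $(a',t')$ respectively. The inequality
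\begin{equation}\label{last}
f(a+n-1)>f(a+n)
\end{equation}
is strict at $p_\mu$, so it holds on $C_\mu$. Thus every $f\in C_\mu$ is strictly decreasing, with $f(a')<f(a)<t<t'$. Hence $C_\mu\subseteq K_\lambda$, and $[\Delta(\lambda):L(\mu)]\ne0$.

Both standard modules are free of rank one over $\CC[x]$. A nonzero map $\Delta(\mu)\to\Delta(\lambda)$ would therefore be injective, and every alcove of $K_\mu$ would lie in $K_\lambda$. But \eqref{last} is among the inequalities defining $K_\lambda$, whereas in $K_\mu$ we may lower $f(a+n-1)$ at will without changing $f(a+n)=f(a)-r\ell$. So $\Hom(\Delta(\mu),\Delta(\lambda))=0$, and condition (c) of Theorem \ref{general} fails.
\end{proof}

\subsection{Graded dimension of $L(\Triv)$} Write $L(C_{2n})$ and $L(D_{2n})$ for the module $L(\Triv)$ of the Cherednik algebra of the indicated Weyl group, at the constant parameter $1/2n$.

\begin{corollary}[\cite{GN}]\label{dimensions}
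Put $N=n$ for $L(C_{2n})$ and $N=n-1$ for $L(D_{2n})$. The graded dimension of the module is
$$\sum_{\substack{j,k\ge0\\ j+k\le N}}\binom{2n}{j}X^{j+2k}.$$
Consequently, as conjectured in \cite{ObYu},
\begin{align*}
\sum_{n>0}\dim L(D_{2n})X^{n-1}&=(1-4X)^{-3/2},\\
1+\sum_{n>0}\dim L(C_{2n})X^n&=(1-4X)^{-3/2}\bigl(1+\sqrt{1-4X}\bigr)^2/4.
\end{align*}
\end{corollary}
\begin{proof}
Take $W=G(2,1,2n)$ and $c_0=1/2n$, with $d_0=-d_1=1/2n$ in type $C$ and $d_0=d_1=0$ in type $D$. In the second case the Dunkl operators are those of $D_{2n}$. So is the module $L(\Triv)$, since it is the quotient of $\CC[x]$ by the polynomials $F$ with $(y^\alpha F)(0)=0$ for all $\alpha$.

The marked points are the translates of $(0,0)$ and $(2n-1-N,-1)$. With $g=-f$, the chamber $C_\Triv$ is
$$0<g(0)<\cdots<g(2n-1)<g(0)+2,\qquad g(2n-1-N)<1.$$
By \eqref{alpha}, its alcoves correspond to the $\alpha\in\{0,1,2\}^{2n}$ with at most $N$ nonzero entries and every $2$ to the right of every $0$. Such an $\alpha$ is determined by the positions of its $j$ ones and the number $k$ of its twos. Corollary \ref{structure}(c) now gives the graded dimension.

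The dimension is therefore $\sum_{j\le N}(N+1-j)\binom{2n}{j}$. Since
$$2(n-j)\binom{2n}{j}=(j+1)\binom{2n}{j+1}-j\binom{2n}{j},$$
it equals $\frac n2\binom{2n}{n}$ in type $D$, and $\frac{n+1}2\binom{2n}{n}+\frac124^n$ in type $C$. The two series follow from $\sum_{n\ge0}\binom{2n}{n}X^n=(1-4X)^{-1/2}$ and its derivative.
\end{proof}

\section{Examples}

In both examples $W=G(2,1,2)$ and $c_0=1/2$.

\subsection{The exceptional case}\label{exception} Let $d_0=-d_1=3/2$. The labels are $(0,0)$ and $(1,-2)$, both in the first box. Since $(1,-2)<(0,-1)$, condition \eqref{chain} fails. Nevertheless every simple module in the block has a BGG resolution, as one can see directly. Put $F=x_1^2-x_2^2$ and $G=(x_1x_2)^3$. The Dunkl operator
$$y_1=\partial_1-\frac32\,\frac{1-\zeta_1}{x_1}-\frac12\left(\frac{1-s_{12}}{x_1-x_2}+\frac{1-\zeta_1s_{12}\zeta_1}{x_1+x_2}\right)$$
kills $F$, $G$ and $FG$, and by symmetry so does $y_2$. The set $\Lambda$ consists of the four linear characters of $W$, and the corresponding standard modules are the ideals $(1)$, $(F)$, $(G)$ and $(FG)$ of $\CC[x]$. The walls $f(0)=-3$ and $f(0)-f(1)=2$ cut $K_\Triv$ into four chambers, so $\CC[x]$ has length four. The simple modules are thus
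$$\CC[x]/(F,G),\qquad (F)/(FG),\qquad (G)/(FG),\qquad (FG),$$
and their Koszul resolutions are BGG resolutions.

The proof of necessity in \cite{GN} asserts that the lowest degree piece of a submodule $M_{b,k}$ with $k>r\ell$ lies in a certain submodule $M_{b_1,b_2,r\ell}$. This fails when $b$ is the first box of the row. Here it would say that $G\in(F)$.

\subsection{A block without tight multiplicities} Let $d_0=-d_1=1$, as in the last example of \cite{GN}. The marked points $(1,-3)$ and $(2,-2)$ violate \eqref{M}. They are the corners of $\mu=(\emptyset,(2))$ and of $\Triv$. By the proof of necessity, $L(\mu)$ is a composition factor of $\Delta(\Triv)$, although $\Hom(\Delta(\mu),\Delta(\Triv))=0$.

\end{document}
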